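\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\T{\mathbb T}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cX{\mathcal X}
\newcommand\Aone{\mathbb A_1}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\Span{span}

\title[Sharpness of the ideal GMRES bound]
{Sharpness of the ideal GMRES bound for triangular Toeplitz matrices
and related nonnormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that worst-case GMRES and ideal GMRES coincide at every step for every
real or complex triangular Toeplitz matrix. This settles a question left open by
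Faber, Joubert, Knill and Manteuffel in 1996, including the case of a Jordan block
studied by Tich\'y, Liesen and Faber. For tridiagonal Toeplitz matrices, and for
the standard convection--diffusion model problem, the two quantities differ by a
factor of at most $4$, whatever the dimension, the step and the coefficients. For
general $n\times n$ matrices we determine when a gap can occur at step $k$: this
happens exactly when $n\geq4$ and $2\leq k\leq n-1$. The positive results rest on
a linear algebraic lemma, built on a factorization argument of Sarason, which
represents linear functionals on the algebra generated by a matrix by a single
pair of vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

We study in this paper the accuracy of the basic upper bound for the GMRES method
\cite{SS}. Let $\F$ be $\R$ or $\C$, and let $\cP_k$ be the set of polynomials $p$
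over $\F$ of degree at most $k$ with $p(0)=1$. Applied to a matrix
$A\in\cM_n(\F)$ with initial residual $v$, GMRES produces at step $k$ a residual
of Euclidean norm $\min_{p\in\cP_k}|p(A)v|$. The bound in question is
\begin{equation}\label{basic}
\Psi_k(A):=\max_{v\in\F^n,\ |v|=1}\ \min_{p\in\cP_k}|p(A)v|
\ \leq\ \min_{p\in\cP_k}\|p(A)\|=:\Phi_k(A),
\end{equation}
where $\|\cdot\|$ is the operator norm.\footnote{The maximum is attained because
the inner minimum is upper semicontinuous in $v$.} The left side is called
\emph{worst-case GMRES}. The right side is the \emph{ideal GMRES} approximation of
Greenbaum and Trefethen \cite{GT}.

The usual convergence estimates in terms of eigenvalues, pseudospectra or spectral
sets are estimates of $\Phi_k$. They can describe the method only to the extent
that \eqref{basic} is sharp. Equality holds for normal matrices, and for all
matrices when $k=1$, by results of Greenbaum and Gurvits \cite{GG} and Joubert
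\cite{Jo}. It fails in general, as shown by Faber, Joubert, Knill and Manteuffel
\cite{FJKM} and by Toh \cite{To}. In Toh's example $n=4$, $k=3$, and the ratio
$\Psi_k/\Phi_k$ can be made arbitrarily small. Examples at later steps are given
in \cite{FLT1}.

The first nonnormal class examined from this point of view was that of triangular
Toeplitz matrices. For these it is proved in \cite{FJKM} that $\Psi_k(A)<1$ if and
only if $\Phi_k(A)<1$, but equality of the two values was left open. Tich\'y,
Liesen and Faber \cite{TLF} took up the question for a single Jordan block. They
obtained equality at the steps $k$ dividing $n$ and, under further assumptions, at
the corresponding steps $n-k$. A recent account of the general theory is
\cite{FLT2}. GMRES for tridiagonal Toeplitz matrices, which arise from
convection--diffusion equations, is analyzed in \cite{LS1,LS2,CS}.

Here we prove that $\Psi_k(A)=\Phi_k(A)$ for every triangular Toeplitz matrix and
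every $k$, over both fields (Theorem~\ref{t:tri}). The same holds for every
polynomial in a contraction $T$ such that $I-TT^*$ has rank one. For tridiagonal
Toeplitz matrices we do not obtain equality, but we show that
$\Phi_k(A)\leq4\Psi_k(A)$ (Theorem~\ref{t:tridiag}). The constant tends to $1$ as
the matrix approaches a bidiagonal one.

The same tool decides the question for small matrices with no structure. Equality
always holds when $n\leq3$. On the other hand, we exhibit a real $4\times4$ matrix
with a gap already at step $2$. This leads to the list of all pairs $(n,k)$ for
which \eqref{basic} can be strict (Theorem~\ref{t:general}). The earlier examples
known to us all have $n\geq4$ and $k\geq3$.

\subsection{Reader's guide}
By duality, $\Phi_k(A)$ is the largest value $|\ell(I)|$ of a linear functional
$\ell$ of norm one that vanishes on $A,\dots,A^k$. Such a functional is an average
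of functionals $X\mapsto\langle Xv,u\rangle$ with unit vectors $u,v$. If it can be
written with a single pair $(u,v)$, then $v$ is an initial residual attaining the
ideal bound. Our task is therefore to merge several pairs into one.

\textbf{Merging by factorization.} For a triangular Toeplitz matrix, vectors may be
viewed as analytic functions on the disc. A pair of vectors then acts only through
a product of two such functions. A sum of products is again a product, with no
loss in norm, by the Riesz factorization theorem. This argument is due to Sarason
\cite{Sa}, in his work on interpolation. We need it in a form that preserves real
coefficients and allows a controlled distortion of the norm. For tridiagonal
matrices the disc is replaced by an ellipse, as in Duren's treatment \cite{Du1} of
the infinite matrix. The point there is that truncation distorts the norm by an
amount independent of $n$.

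\textbf{Simple vs.\ multiple singular values.} The pairs to be merged are top
singular vectors of the optimal matrix $p(A)$, as is known from \cite{GG,FJKM}. If
the top singular value is simple, there is nothing to do. If it has multiplicity
$n-1$, then $p(A)$ is a multiple of a contraction with rank-one defect, and the
factorization applies to it. For $n=3$ there is no multiplicity in between. For
$n=4$ there is, and a double singular value produces our counterexamples.

\subsection{Plan of the paper}
Section~\ref{s:linalg} contains the representation lemma. It is applied to Toeplitz
matrices in Section~\ref{s:toeplitz} and to general matrices in
Section~\ref{s:general}. Section~\ref{s:disc} lists some remaining questions. The
counterexamples are constructed in Appendix~\ref{s:ceg}.

\section{A linear algebraic lemma}\label{s:linalg}

We write $\langle x,y\rangle=y^*x$, and ``unitary'' means orthogonal when $\F=\R$.
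Let $\F[A]$ be the algebra of polynomials in $A$, with the operator norm. Borrowing
the terminology of dual algebras \cite{BFP}, we say that $A\in\cM_n(\F)$ has
\emph{property $\Aone(\gamma)$} if every linear functional $\ell:\F[A]\to\F$ can be
written as
\[
\ell(X)=\langle Xv,u\rangle,\qquad u,v\in\F^n,\qquad |u|\,|v|\leq\gamma\|\ell\|.
\]

We denote by $H^p$ the Hardy spaces of the unit disc, and by $\mu$ the normalized
length on the unit circle $\T$. We use Beurling's theorem and the inner--outer
factorization, for which see \cite{Du2}. For a function $f$ on $\T$ we set
$f^\sharp(z)=\overline{f(\bar z)}$. Thus $f^\sharp=f$ means that $f$ has real
Fourier coefficients.

\begin{lemma}\label{l:main}
Let $A,T\in\cM_n(\F)$.
\begin{enumerate}
\item If $A$ has property $\Aone(\gamma)$, then for every $Y\in\F[A]$ and every
subspace $\cX\subset\F[A]$,
\[
\min_{X\in\cX}\|Y-X\|\ \leq\ \gamma\max_{|v|=1}\min_{X\in\cX}|(Y-X)v|.
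\]
In particular $\Phi_k(A)\leq\gamma\Psi_k(A)$ for all $k$.
\item Property $\Aone(\gamma)$ is preserved by unitary similarity, by passing from
$A$ to an element of $\F[A]$, and by orthogonal direct sums. Normal matrices have
property $\Aone(1)$.
\item Let $\varphi\in H^\infty$, and let $\pi:H^2\to\C^n$ be a bounded linear
surjection such that
\[
\pi(\varphi f)=A\,\pi f\quad\text{for all }f\in H^2,
\qquad z\ker\pi\subset\ker\pi.
\]
If $\F=\R$, assume also that $\pi(f^\sharp)=\overline{\pi f}$ for all $f$. Then $A$
has property $\Aone(\gamma)$ with $\gamma=\|\pi\pi^*\|\,\|(\pi\pi^*)^{-1}\|$.
\item If $\|T\|\leq1$ and $I-TT^*$ has rank at most one, then $T$ has property
$\Aone(1)$. If in addition $T$ has no eigenvalue on $\T$, then every matrix in
$\cM_n(\F)$ commuting with $T$ lies in $\F[T]$.
\item If $n\leq3$, then $A$ has property $\Aone(1)$.
\end{enumerate}
\end{lemma}

Over $\C$, part (4) is essentially contained in \cite{Sa}, and the proof of (3)
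follows the argument given there. The permanence properties in (2) are standard.
Part (5) fails for every $n\geq4$, by (1) and Appendix~\ref{s:ceg}.

In one case of (5) we use the following fact: for $A\in\cM_3(\F)$, the set
\begin{equation}\label{range}
\big\{\big(\langle Av,v\rangle,\langle A^2v,v\rangle\big)\ :\ v\in\F^3,\ |v|=1\big\}
\end{equation}
is convex. For $\F=\R$ this follows from Brickman's theorem \cite{Br} that a pair of
real quadratic forms maps the unit sphere of $\R^n$, $n\geq3$, onto a convex set.
For $\F=\C$ it follows from the theorem of Lau, Li and Poon \cite{LLP} that the
joint numerical range of commuting $3\times3$ complex matrices is convex.

\begin{proof}
Let $\ell$ be a nonzero functional on $\F[A]$. Extend it to $\cM_n(\F)$ with the
same norm. The dual of the operator norm is the trace norm, so the singular value
decomposition gives unit vectors $u_j,v_j\in\F^n$ such that
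\begin{equation}\label{nuclear}
\ell(X)=\sum_js_j\langle Xv_j,u_j\rangle,\qquad s_j>0,\qquad\sum_js_j=\|\ell\|.
\end{equation}

\medskip
\emph{Duality.} We prove (1). Let $\delta$ be the distance from $Y$ to $\cX$, which
we may assume positive. By the Hahn--Banach theorem there is a functional $\ell$ of
norm one on $\F[A]$ that vanishes on $\cX$ and has $\ell(Y)=\delta$. Represent it by
a pair with $|v|=1$ and $|u|\leq\gamma$. Then for every $X\in\cX$,
\[
\delta=\langle(Y-X)v,u\rangle\leq\gamma\,|(Y-X)v|.
\]
The statement on GMRES is the case $Y=I$, $\cX=\Span(A,\dots,A^k)$.

\medskip
\emph{Permanence.} We prove (2). Unitary invariance is clear. If $B\in\F[A]$, a
functional on $\F[B]$ extends to $\F[A]$ with the same norm, so the property passes
to $B$.

Next let $A=\bigoplus_iA_i$, each $A_i$ having property $\Aone(\gamma)$. Split the
vectors in \eqref{nuclear} into components $u_j^i,v_j^i$, and define
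$\ell_i(X)=\sum_js_j\langle Xv_j^i,u_j^i\rangle$ on $\F[A_i]$. Then
$\ell(p(A))=\sum_i\ell_i(p(A_i))$ for all polynomials $p$, and
$\sum_i\|\ell_i\|\leq\|\ell\|$ by the Cauchy--Schwarz inequality. Represent $\ell_i$
by a pair with $|u^i|^2=|v^i|^2\leq\gamma\|\ell_i\|$. The vectors $u=(u^i)_i$ and
$v=(v^i)_i$ represent $\ell$, and $|u|\,|v|\leq\gamma\|\ell\|$.

A normal matrix is unitarily similar to a direct sum of $1\times1$ blocks and, when
$\F=\R$, of multiples of plane rotations. On the algebra generated by such a block
we have $\|X\|=|Xe_1|$. Every functional on it is therefore of the form
$\langle Xe_1,u\rangle$ with $|u|=\|\ell\|$. This completes the proof of (2).

\medskip
\emph{Factorization.} We prove (3). Multiplying $\pi$ by a positive constant, we may
assume that $\gamma^{-1}I\leq\pi\pi^*\leq I$. The kernel of $\pi$ is closed,
invariant under $z$ and of finite codimension. By Beurling's theorem it equals
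$\theta H^2$ for a finite Blaschke product
$\theta(z)=\prod_i(z-a_i)/(1-\bar a_iz)$. The range of $\pi^*$ is
$H^2\ominus\theta H^2$.

Given a nonzero functional written as in \eqref{nuclear}, set
\[
f_j=\pi^*(\pi\pi^*)^{-1}v_j,\qquad h_j=\pi^*u_j .
\]
Then $\pi f_j=v_j$, $\|f_j\|_2\leq\sqrt\gamma$ and $\|h_j\|_2\leq1$. Since
$h_j\perp\theta H^2$, the function $\bar z\,\theta\,\overline{h_j}$ belongs to
$H^2$. Hence
\[
g:=\sum_js_jf_j\,\bar z\,\theta\,\overline{h_j}\ \in H^1,
\qquad\|g\|_1\leq\sqrt\gamma\,\|\ell\|.
\]
For every polynomial $p$ over $\F$ we have
\begin{equation}\label{integral}
\ell(p(A))=\sum_js_j\big\langle\pi\big(p(\varphi)f_j\big),u_j\big\rangle
=\int_\T p(\varphi)\,z\,\bar\theta\,g\,d\mu .
\end{equation}
In particular $g\neq0$. Let $g_1$ be the outer function with $|g_1|^2=|g|$ on $\T$
and $g_1(0)>0$, and let $g_2=g/g_1$. Both lie in $H^2$, and
$\|g_1\|_2\|g_2\|_2=\|g\|_1$.

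Let $h$ be the orthogonal projection of $\theta\,\overline{zg_2}$ onto $H^2$. Then
$\|h\|_2\leq\|g_2\|_2$ and
\[
\langle f,h\rangle_{H^2}=\int_\T f\,z\,\bar\theta\,g_2\,d\mu
\qquad\text{for all }f\in H^2 .
\]
This integral vanishes when $f\in\theta H^2$, because the integrand is then in
$zH^1$. Therefore $h=\pi^*u$ for some $u\in\C^n$, and
$|u|\leq\sqrt\gamma\,\|h\|_2$. Put $v=\pi g_1$. By \eqref{integral},
\[
\ell(p(A))=\langle p(\varphi)g_1,\pi^*u\rangle_{H^2}=\langle p(A)v,u\rangle,
\qquad|u|\,|v|\leq\sqrt\gamma\,\|g\|_1\leq\gamma\|\ell\|.
\]

When $\F=\R$ we must check that $u$ and $v$ are real. The kernel of $\pi$ is
invariant under $\sharp$, so the zeros of $\theta$ are symmetric about the real axis
and $\theta^\sharp=\theta$. Also $\pi^*\bar x=(\pi^*x)^\sharp$, so $\pi\pi^*$ is a
real matrix. It follows that $f_j$, $h_j$ and $g$ are fixed by $\sharp$. Then
$|g(\bar z)|=|g(z)|$, and uniqueness of the outer function gives $g_1^\sharp=g_1$.
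Hence $g_2$ and $h$ are fixed by $\sharp$ as well. Thus $v=\pi g_1$ and
$u=(\pi\pi^*)^{-1}\pi h$ are real.

\medskip
\emph{Rank-one defect.} We prove (4). If $Tx=\lambda x$ with $|\lambda|=1$, then
$T^*x=\bar\lambda x$ because $T$ is a contraction. The span in $\C^n$ of all such
eigenvectors therefore reduces $T$, and it is stable under conjugation when $T$ is
real. This gives an orthogonal decomposition over $\F$,
\begin{equation}\label{split}
T=T_0\oplus U,
\end{equation}
with $U$ unitary and $T_0$ of spectral radius less than one. Either summand may be
absent. By (2) it suffices to treat the case $T=T_0$.

Write $I-TT^*=dd^*$ with $d\in\F^n$, and define
$\pi f=\sum_{j\geq0}\hat f(j)\,T^jd$. Then $\pi(zf)=T\pi f$, and
\[
\pi\pi^*=\sum_{j\geq0}T^j(I-TT^*)(T^*)^j=I .
\]
So (3) applies with $\varphi(z)=z$ and $\gamma=1$. Since $\pi$ is onto, $d$ is a
cyclic vector for $T$. Consequently the commutant of $T$ is $\F[T]$.

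\medskip
\emph{Low dimensions.} We prove (5). If $n\leq2$ and $A\neq0$, then (4) applies to
$A/\|A\|$, while the zero matrix is normal. Let now $n=3$ and $\|\ell\|=1$. Choose
$R\in\F[A]$ with $\|R\|=\ell(R)=1$. In \eqref{nuclear} each term
$\langle Rv_j,u_j\rangle$ must then equal $1$, so that
\begin{equation}\label{top}
u_j=Rv_j,\qquad v_j\in\Sigma:=\ker(I-R^*R).
\end{equation}
There are three cases.

First suppose that $\dim\Sigma=1$. By \eqref{top}, the functionals
$X\mapsto\langle Xv_j,u_j\rangle$ all coincide, and each of them equals $\ell$.

Next suppose that $\dim\Sigma\geq2$ and that $R$ is not scalar. Then $I-RR^*$ has
rank at most one, and we decompose $R$ as in \eqref{split}. If the unitary summand
is absent, then $A\in\F[R]$ by (4), and we conclude by (4) and (2). If both summands
are present, their spectra are disjoint, so $A$ is block diagonal in this
decomposition. If $R$ is unitary, it has an eigenvalue $\lambda\in\F$ because $n$ is
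odd. The kernel and the range of $R-\lambda I$ are then nonzero, orthogonal to each
other, and invariant under $A$. In these last two situations $A$ is an orthogonal
sum of blocks of size at most two, and we conclude by (2).

Finally suppose that $R=cI$, with $|c|=1$. Then
$\ell(X)=\bar c\sum_js_j\langle Xv_j,v_j\rangle$. Since \eqref{range} is convex,
there is a unit vector $v$ such that $\ell(X)=\langle Xv,cv\rangle$ for
$X=I,A,A^2$. These three matrices span $\F[A]$.
\end{proof}

\section{Toeplitz matrices}\label{s:toeplitz}

Let $S\in\cM_n(\R)$ be the shift, $Se_j=e_{j+1}$ for $1\leq j\leq n$, with the
convention $e_0=e_{n+1}=0$.

\subsection{The triangular case}

\begin{theorem}\label{t:tri}
Let $A\in\cM_n(\F)$ be an upper or lower triangular Toeplitz matrix, for instance a
Jordan block. Then
\[
\Psi_k(A)=\Phi_k(A)\qquad\text{for all }k.
\]
The same holds for every $A\in\F[T]$, where $T\in\cM_n(\F)$ is a contraction such
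that $I-TT^*$ has rank at most one.
\end{theorem}

\begin{proof}
The second statement follows from parts (4), (2) and (1) of Lemma~\ref{l:main}. The
first is the case $T=S$ or $T=S^*$. Indeed $I-SS^*$ and $I-S^*S$ are projections of
rank one, and the triangular Toeplitz matrices are the polynomials in $S$ or in
$S^*$.
\end{proof}

\begin{remark}
The theorem covers $A=H+i\,dd^*$ with $H$ Hermitian and $d\in\C^n$. Such matrices
come from one-dimensional Helmholtz problems with variable real coefficients and one
absorbing end. Indeed $T=(A-iI)(A+iI)^{-1}$ satisfies $I-TT^*=4yy^*$ with
$y=(A+iI)^{-1}d$, and $A=i(I+T)(I-T)^{-1}$ lies in $\C[T]$.
\end{remark}

\subsection{The tridiagonal case}

\begin{theorem}\label{t:tridiag}
Let $A=aS+bS^*+cI$, with $a,b,c\in\F$ and $(a,b)\neq(0,0)$. Put
$r=\min(|a|,|b|)/\max(|a|,|b|)$. Then $A$ has property $\Aone\big((1+r^2)^2\big)$.
In particular, for all $n$ and $k$,
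\[
\Psi_k(A)\leq\Phi_k(A)\leq(1+r^2)^2\,\Psi_k(A)\leq4\,\Psi_k(A).
\]
\end{theorem}

\begin{proof}
\emph{Normalization.} Reversing the order of the basis exchanges $a$ and $b$, so we
may assume $|b|\leq|a|$. If $\F=\C$, conjugation by $\diag(e^{ijt})_{j}$ multiplies
$b/a$ by $e^{-2it}$, so we may assume that $b/a$ is real. By Lemma~\ref{l:main}(2)
it suffices to treat
\[
T=S+qS^*,\qquad q\in\R,\qquad|q|=r .
\]
If $r=0$ we apply Lemma~\ref{l:main}(4), and if $r=1$ the matrix $T$ is normal.
Assume from now on that $0<r<1$.

\medskip
\emph{A norm on polynomials.} The map $J(w)=w+q/w$ is a real-analytic diffeomorphism
of $\T$ onto an ellipse, whose interior we call $\Omega$. For a complex polynomial
$p$, set
\[
\|p\|_\Omega^2=\int_\T|p(J(w))|^2\,|w-q/w|^2\,d\mu(w).
\]
Define $Q_0=0$, $Q_1=1$ and $Q_{m+1}(\zeta)=\zeta Q_m(\zeta)-qQ_{m-1}(\zeta)$. By
induction,
\[
(w-q/w)\,Q_m(J(w))=w^m-q^mw^{-m}.
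\]
Hence $(Q_m)_{m\geq1}$ is an orthogonal basis of the space of polynomials, and
$\|Q_m\|_\Omega^2=1+q^{2m}$.

\medskip
\emph{Effect of truncation.} Let $\pi_0p=p(T)e_1$, $x_m=\pi_0Q_m$ and $N=n+1$. We
have $x_{m+1}=Tx_m-qx_{m-1}$, and $Te_j=e_{j+1}+qe_{j-1}$ for $1\leq j\leq n$. By
induction,
\[
x_j=e_j,\qquad x_{N+j}=-q^je_{N-j}\qquad(0\leq j\leq N).
\]
Thus $x_{2N}=0$ and $x_{2N+1}=q^Ne_1$, and so $x_{m+2N}=q^Nx_m$ for all $m\geq0$. It
follows that
\[
\sum_{m\geq1}x_mx_m^*=\frac1{1-q^{2N}}\,\diag\big(1+q^{2(N-j)}\big)_{1\leq j\leq n}.
\]
In particular $\pi_0$ extends boundedly to the completion of the polynomials for
$\|\cdot\|_\Omega$, with $\pi_0\pi_0^*=\sum_{m\geq1}(1+q^{2m})^{-1}x_mx_m^*$. Since
$1\leq1+q^{2m}\leq1+q^2$ for $m\geq1$, we obtain
\begin{equation}\label{cond}
\frac{1}{1+q^2}\,I\ \leq\ (1-q^{2N})\,\pi_0\pi_0^*\ \leq\ (1+q^2)\,I .
\end{equation}

\medskip
\emph{Transfer to the disc.} Let $\varphi$ be the conformal map of the unit disc onto
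$\Omega$ with $\varphi(0)=0$ and $\varphi'(0)>0$. It extends conformally to a
neighborhood of the closed disc, because $\partial\Omega$ is analytic. It satisfies
$\varphi^\sharp=\varphi$, because $\Omega$ is symmetric about the real axis. The
change of variable $J(w)=\varphi(z)$ gives
\[
\|p\|_\Omega^2=\int_\T|p\circ\varphi|^2\,\omega\,d\mu,
\]
where $\omega$ is continuous and positive, and $\omega(\bar z)=\omega(z)$. Let $G$ be
the outer function with $|G|^2=\omega$ and $G(0)>0$. Then $G$ is invertible in
$H^\infty$, $G^\sharp=G$, and $\iota p=G\cdot(p\circ\varphi)$ defines an isometry
into $H^2$.

By Runge's theorem, $\varphi^{-1}$ is a uniform limit of polynomials on
$\overline\Omega$. Hence $z$ is a uniform limit of polynomials in $\varphi$. This has
two consequences. The range of $\iota$ is dense, and every closed subspace of $H^2$
invariant under multiplication by $\varphi$ is invariant under multiplication by $z$.

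Therefore $\pi=\pi_0\iota^{-1}$ extends to $H^2$, with $\pi\pi^*=\pi_0\pi_0^*$. The
identities $\pi(\varphi f)=T\pi f$ and $\pi(f^\sharp)=\overline{\pi f}$ hold on the
range of $\iota$, and so everywhere. The first shows that $\ker\pi$ is invariant
under $\varphi$, and hence under $z$. Lemma~\ref{l:main}(3) and \eqref{cond} now give
the result.
\end{proof}

\subsection{Block systems}

\begin{corollary}\label{c:block}
Let the matrices $B_j\in\cM_m(\F)$ be self-adjoint and commute with one another.
\begin{enumerate}
\item If $A=\sum_{j=0}^{n-1}B_j\otimes S^j$, then $\Phi_k(A)=\Psi_k(A)$ for all $k$.
\item If $A=B_{-1}\otimes S^*+B_0\otimes I+B_1\otimes S$, then
$\Phi_k(A)\leq4\Psi_k(A)$ for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Diagonalize the $B_j$ simultaneously. Then $A$ becomes an orthogonal sum of
triangular Toeplitz matrices in the first case, and of tridiagonal Toeplitz matrices
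in the second. These have property $\Aone(1)$ and $\Aone(4)$ respectively, and we
apply parts (2) and (1) of Lemma~\ref{l:main}.
\end{proof}

The first form arises when a diffusion equation is discretized by a linear multistep
method with constant step, and all time levels are solved for at once. The second
includes the two-dimensional convection--diffusion model problem of \cite{LS2}, in
which the wind is constant and aligned with the grid. For that problem the ideal
bound is thus sharp within a factor $4$, uniformly in the mesh size, the diffusion
coefficient and the stabilization parameter.

\section{General matrices}\label{s:general}

\subsection{Optimality conditions}
Fix $A\in\cM_n(\F)$ and $p\in\cP_k$ such that $R=p(A)\neq0$. Put $\sigma=\|R\|$ and
$\Sigma=\ker(\sigma^2I-R^*R)$. To each unit vector $v\in\Sigma$ we attach the
functional
\[
\ell_v(X)=\sigma^{-1}\langle Xv,Rv\rangle .
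\]
It has norm one, and $\ell_v(R)=\sigma$. The following criterion is known; see
\cite{GG,FJKM,FLT2}. We include its short proof.

\begin{lemma}\label{l:opt}
We have $\Phi_k(A)=\sigma$ if and only if some convex combination of the $\ell_v$
vanishes on $A,\dots,A^k$. We have $\Psi_k(A)=\sigma$ if and only if a single
$\ell_v$ vanishes on $A,\dots,A^k$.
\end{lemma}

\begin{proof}
If a convex combination $\ell$ vanishes on $A,\dots,A^k$, then
$\|\tilde p(A)\|\geq|\ell(\tilde p(A))|=\ell(R)=\sigma$ for all $\tilde p\in\cP_k$.
Conversely, if $\Phi_k(A)=\sigma$, the Hahn--Banach theorem gives a functional
$\ell$ of norm one that vanishes on $A,\dots,A^k$ and has $\ell(R)=\sigma$. In
\eqref{nuclear} this forces $v_j\in\Sigma$ and $u_j=Rv_j/\sigma$, so that
$\ell=\sum_js_j\ell_{v_j}$.

For the second statement, note that $\Psi_k(A)=\sigma$ exactly when some unit vector
$v$ satisfies $\min_{\tilde p\in\cP_k}|\tilde p(A)v|=|Rv|=\sigma$. This says that
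$v\in\Sigma$ and that $Rv$ is orthogonal to $Av,\dots,A^kv$.
\end{proof}

\subsection{Dimensions and steps with a gap}

\begin{theorem}\label{t:general}
Let $\F=\R$ or $\C$, and let $n,k\geq1$. There exists $A\in\cM_n(\F)$ with
$\Psi_k(A)<\Phi_k(A)$ if and only if
\[
n\geq4\qquad\text{and}\qquad2\leq k\leq n-1 .
\]
\end{theorem}

\begin{proof}
If $n\leq3$, equality follows from parts (5) and (1) of Lemma~\ref{l:main}. If
$k\geq n$, both quantities equal $0$ when $A$ is invertible, and both equal $1$ when
it is not.

The case $k=1$ is that of \cite{GG,Jo}. Assume $\Phi_1(A)>0$ and take $p$ optimal.
The set of values $\ell_v(A)$ is an interval when $\F=\R$, and is convex by the
Toeplitz--Hausdorff theorem when $\F=\C$. By Lemma~\ref{l:opt} it contains $0$, and
so $\Psi_1(A)=\Phi_1(A)$.

For all the remaining pairs $(n,k)$, Appendix~\ref{s:ceg} provides a real matrix with
a gap over both fields.
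\end{proof}

\section{Discussion and open problems}\label{s:disc}

Lemma~\ref{l:main}(1) allows any subspace of $\F[A]$. The results of
Section~\ref{s:toeplitz}, and equality for $n\leq3$, therefore hold also for the
ideal Arnoldi problem of \cite{GT}, and for rational approximation with prescribed
poles outside the spectrum.

We do not know the best constant in Theorem~\ref{t:tridiag}. In particular we have
not excluded that it equals $1$. It is also natural to ask whether $\Phi_k/\Psi_k$ is
bounded, uniformly in $n$ and $k$, for the Toeplitz matrices generated by any fixed
Laurent polynomial. Lemma~\ref{l:main}(3) seems suited to symbols that trace a simple
closed curve. Self-intersecting curves would probably need a further idea.

Finally, our results concern the worst initial residual. They do not address the
particular right-hand sides produced by a boundary value problem, which are the
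subject of \cite{LS1,LS2}.

\appendix

\section{Counterexamples in $\cM_4(\R)$, and extension to all later steps}\label{s:ceg}

Here we complete the proof of Theorem~\ref{t:general}. All matrices below are real,
and the arguments apply with either field of scalars.

\subsection{A family with a double singular value}
Given $\lambda_1>0>\lambda_2$ and $c_1,c_2,t>0$, set
\[
P_i=\begin{pmatrix}1&c_i\\0&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&c_1\\0&-1\end{pmatrix},\qquad
W=\begin{pmatrix}\lambda_1P_1&tE\\0&\lambda_2P_2\end{pmatrix},\qquad A=I-W .
\]
We have $P_i^2=P_i$ and $P_1E=EP_2=0$. Hence
$W^j=\lambda_1^jP_1\oplus\lambda_2^jP_2$ for $j\geq2$. The norm of $P_i$ is
$\nu_i=(1+c_i^2)^{1/2}$. It is attained at $y_i=\nu_i^{-1}(1,c_i)^T$, with
$P_iy_i=\nu_ie_1$.

Let $k\geq2$ and $p(z)=(1-z)^k$, so that $R=W^k$. We shall choose the parameters so
that
\[
|\lambda_1|^k\nu_1=|\lambda_2|^k\nu_2=\sigma .
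\]
The unit vectors of $\Sigma$ are then $v=(\alpha_1y_1,\alpha_2y_2)$ with
$|\alpha_1|^2+|\alpha_2|^2=1$. For these,
$Rv/\sigma=(\alpha_1e_1,(-1)^k\alpha_2e_1)$. Writing $m_i=|\alpha_i|^2$ and
$\rho=\bar\alpha_1\alpha_2$, we find
\begin{equation}\label{moments}
\begin{aligned}
\ell_v(I)&=m_1/\nu_1+(-1)^km_2/\nu_2,\\
\ell_v(W)&=m_1\nu_1\lambda_1+(-1)^km_2\nu_2\lambda_2+t\rho\,c_1c_2/\nu_2,\\
\ell_v(W^j)&=m_1\nu_1\lambda_1^j+(-1)^km_2\nu_2\lambda_2^j\qquad(j\geq2).
\end{aligned}
\end{equation}

The matrices $A,\dots,A^k$ have the same span as $I-W,\dots,I-W^k$. Since
$\ell_v(W^k)=\sigma$, a convex combination $\ell$ of the $\ell_v$ vanishes on them
exactly when
\begin{equation}\label{system}
\ell(W^j)=\sigma\qquad\text{for }0\leq j\leq k-1 .
\end{equation}
Through \eqref{moments} and $m_1+m_2=1$, this is a linear system for $(m_1,m_2,\rho)$.
A single vector $v$ always has $|\rho|^2=m_1m_2$. By contrast, convex combinations of
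the two functionals with $(\alpha_1,\alpha_2)=(\sqrt{m_1},\pm\sqrt{m_2})$ realize
every real $\rho$ with $\rho^2\leq m_1m_2$.

By Lemma~\ref{l:opt}, we thus have $\Psi_k(A)<\Phi_k(A)=\sigma$ as soon as
\eqref{system} has a unique solution, and that solution satisfies $m_1,m_2>0$,
$\rho\in\R$ and $\rho^2<m_1m_2$.

\medskip
\emph{The case $k=2$.} Take
\[
\lambda_1=\tfrac12,\qquad\lambda_2=-\tfrac14,\qquad
c_1^2=\tfrac52,\qquad c_2^2=55,\qquad t=1 .
\]
Then $\sigma^2=7/32$, $\nu_1=4\sigma$ and $\nu_2=16\sigma$. The equation
$\ell(I)=\sigma$ reads $4m_1+m_2=7/2$, so $m_1=5/6$ and $m_2=1/6$. With these values,
\[
\ell(W)=\sigma(2m_1-4m_2)+\rho\,c_1c_2/\nu_2=\sigma+\rho\,c_1c_2/\nu_2 .
\]
The second equation therefore gives $\rho=0$, and there is a gap.

\medskip
\emph{The case $k=3$.} Take
\[
\lambda_1=\tfrac12,\qquad\lambda_2=-\tfrac12,\qquad c_1=c_2=\sqrt3,\qquad t=2 .
\]
Then $\nu_1=\nu_2=2$ and $\sigma=1/4$. By \eqref{moments},
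\[
\ell(I)=\ell(W^2)=\tfrac12(m_1-m_2),\qquad\ell(W)=1+3\rho .
\]
The unique solution of \eqref{system} is $m_1=3/4$, $m_2=1/4$, $\rho=-1/4$. Since
$\rho^2=1/16<3/16=m_1m_2$, there is a gap.

\subsection{Higher dimensions and later steps}
Replacing $W$ by $W\oplus0$ changes neither $\sigma$ nor the formulas
\eqref{moments}. So there are examples for $k=2$ and $k=3$ in every dimension
$n\geq4$. The next lemma passes from $(n,k)$ to $(n+1,k+1)$. Starting from
$(n-k+3,3)$, it yields every pair with $3\leq k\leq n-1$, and this finishes the proof
of Theorem~\ref{t:general}.

\begin{lemma}
If $\Psi_k(A)<\Phi_k(A)$, then $A_\tau=A\oplus(\tau)$ satisfies
$\Psi_{k+1}(A_\tau)<\Phi_{k+1}(A_\tau)$ for all sufficiently large $\tau>0$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\|A\|/\tau$, and assume $\varepsilon<1$. If $p\in\cP_k$, then
$(1-z/\tau)p(z)$ belongs to $\cP_{k+1}$ and vanishes at $\tau$. Hence
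\[
\Psi_{k+1}(A_\tau)\leq(1+\varepsilon)\Psi_k(A).
\]
Now let $\tilde p\in\cP_{k+1}$ attain $\Phi_{k+1}(A_\tau)$, so that
$|\tilde p(\tau)|\leq1$. We may write
$\tilde p(z)-\tilde p(\tau)z/\tau=(1-z/\tau)p(z)$ with $p\in\cP_k$. Evaluating at $A$
gives
\[
(1-\varepsilon)\Phi_k(A)\leq\|(I-A/\tau)\,p(A)\|\leq\Phi_{k+1}(A_\tau)+\varepsilon .
\]
The two displayed inequalities give the claim when $\varepsilon$ is small.
\end{proof}

\end{document}
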